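\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
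\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\EE}{\mathbf E}
\newcommand{\Ahat}{\widehat A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}

\title[Boundedness for negative quaternionic K\"ahler manifolds]{The characteristic numbers of negative quaternionic K\"ahler manifolds are bounded by a covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed quaternionic K\"ahler manifold of quaternionic dimension $n\ge2$ and normalized negative scalar curvature. We prove that every characteristic number of $M$ is at most a universal multiple of the number of unit balls needed to cover half of its volume. In particular, an upper bound for the volume and a lower bound for the volume of a single unit ball leave only finitely many Euler characteristics, cobordism classes and Hilbert polynomials. No bound on the curvature, diameter or injectivity radius is assumed.

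The proof has three stages. A Hodge index inequality shows that neither the Weyl curvature nor a quaternionic modular form can concentrate on a set of small volume. This bounds the indices of a family of twisted Dirac operators. The pointwise curvature positivity of Daura Serrano, Gohr, Lawn and Schedler then converts the bound on these indices into a bound on all characteristic numbers.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The LeBrun--Salamon problem in negative scalar curvature}
A Riemannian manifold $(M^{4n},g)$ with $n\ge2$ is quaternionic K\"ahler when its holonomy lies in $\Sp(n)\Sp(1)$. Such a metric is Einstein, and the theory divides according to the sign of the scalar curvature.

In the positive case LeBrun and Salamon \cite{LS} proved that there are finitely many complete examples in each dimension, and conjectured that all of them are symmetric. Daura Serrano, Gohr, Lawn and Schedler \cite{DGLS} proved the conjecture for $n\le14$ by combining index theory with a pointwise positivity property of characteristic forms. Proofs in all dimensions have been given by OpenAI \cite{OAI} and by Hu, Liu and Wan \cite{HLW}; see also Fu's account \cite{Fu}. The corresponding problem for the other sign is open.

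\begin{question}\label{q:main}
Is every closed quaternionic K\"ahler manifold of negative scalar curvature locally symmetric?
\end{question}

Throughout the article, $M$ denotes a closed connected quaternionic K\"ahler manifold with $n\geq2$, scaled so that
\[
\Ric=-4(n+2)g .
\]
In this normalization quaternionic hyperbolic space has sectional curvature between $-4$ and $-1$.

\subsection{Interpretation via lattices and modular forms}
A positive answer to Question~\ref{q:main} would impose on every $M$ three theorems about lattices. Hirzebruch proportionality \cite{Hir} would bound all characteristic numbers by the volume. The Kazhdan--Margulis theorem \cite{KM} would give a unit ball of definite volume. Wang's theorem \cite{Wang} would leave finitely many $M$ of bounded volume; this is the negative counterpart of the finiteness theorem of \cite{LS}.

The algebraic geometry used in the positive case is not available for these questions, because the twistor space $Z$ is not projective and the positive powers of its contact line bundle $L$ have no sections. The role of the sections is taken by the groups $H^1(Z,L^{-j})$. Their elements correspond to solutions of a first-order system on $M$, and in the locally symmetric case they are the quaternionic modular forms of \cite{GGS}. We use the same name in general, and we work entirely on $M$.

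\subsection{Toward finiteness: main and previous results}
Let $Q\subset\End(TM)$ be the bundle of imaginary quaternions. By a \emph{characteristic number} $c[M]$ we mean the integral over $M$ of a fixed rational polynomial $c$ in $p_1(Q)$ and the Pontryagin classes of $M$. The Pontryagin numbers, the Euler characteristic, the Chern numbers of $Z$ and the coefficients of the Hilbert polynomial $\chi(Z,L^r)$ are all of this form. Put
\[
\cN(M):=\text{the least number of unit balls whose union has volume at least }\tfrac12\Vol(M).
\]

\begin{theorem}\label{thm:main}
For every $n\ge2$ and every polynomial $c$ there is a constant $C$ such that all $M$ of quaternionic dimension $n$ satisfy
\[
|c[M]|\le C\,\cN(M).
\]
\end{theorem}

Linear growth is optimal, as one sees from towers of coverings of a locally symmetric example. The theorem places no condition on the uncovered half of $M$. That half may be arbitrarily long, collapsed and curved, and characteristic numbers are integrals of polynomials of degree $2n$ in the curvature.

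\begin{corollary}\label{cor:main}
Let $v>0$. There are constants $C=C(n,c)$ and $\gamma=\gamma(n)$ with the following properties.
\begin{enumerate}
\item If $\Vol B(x,1)\ge v$ for all $x$ in a set of at least half the volume, then
\[
|c[M]|\le C\Vol(M)/v .
\]
If $\pi_1(M)$ is residually finite, the unit balls may be measured in the universal covering.
\item If $\Vol B(x,1)\geq v$ for one point $x$, then $|c[M]|\le C(\Vol(M)/v)^{\gamma}$.
\item The manifolds $M$ with $\Vol(M)\le V$ which contain a unit ball of volume at least $v$ have finitely many Euler characteristics, oriented cobordism classes and Hilbert polynomials. Their curvature tensors are bounded in $L^2(M)$ in terms of $n$, $V$ and $v$.
\end{enumerate}
\end{corollary}

The mechanism behind these results has the following consequence, with explicit constants and no further hypothesis. Let $W$ be the quaternionic Weyl curvature and let $\mu$ be the Riemannian measure divided by $\Vol(M)$. For $S\subset M$ and $r>0$ put $S_r=\{\dist(\cdot,S)<r\}$.

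\begin{theorem}\label{thm:weyl}
Every Lipschitz function $\varphi$ on $M$ satisfies
\[
\Bigl|\int\varphi\,|W|^2d\mu-\int\varphi\,d\mu\int|W|^2d\mu\Bigr|
\le\Bigl(\frac1{8n}\int|d\varphi|^2d\mu\Bigr)^{1/2}\int|W|^2d\mu .
\]
In particular, if $\mu(S)\ge\frac12$, then $S_2$ carries at least seven eighths of $\int_M|W|^2$.
\end{theorem}

The earlier results closest to these fall into two groups. For negative quaternionic K\"ahler manifolds, Semmelmann--Weingart \cite{SW} and Homma \cite{Hom} obtained vanishing theorems and eigenvalue estimates. Lemma~\ref{lem:gap} and Proposition~\ref{prop:index} below belong to that circle of results and are not claimed as new; we prove them to fix the constants. For general metrics of bounded Ricci curvature, Cheeger--Naber \cite{CN} proved diffeomorphism finiteness in real dimension four, assuming noncollapsing and a diameter bound. Jiang--Naber \cite{JN} bounded the curvature in $L^2$ on noncollapsed balls in every dimension. Luckhardt \cite{Luc} bounded characteristic numbers by the volume, assuming in addition a lower bound for the injectivity radius. None of these controls the collapsed part of a manifold, and an $L^2$ bound controls the Pontryagin integrands only in real dimension four.

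We do not answer Question~\ref{q:main}, and our results fall short of Wang's theorem in two respects. We do not prove that a unit ball of definite volume always exists, and our finiteness concerns characteristic numbers and not isometry classes.

The proof runs as follows. In Section~\ref{sec:hodge} we show that a natural quadratic form on quaternionic Hermitian tensors obeying a conservation law has only one positive direction. The argument is modelled on Reilly's formula \cite{Rei} and on the spectral proof of the Alexandrov--Fenchel inequality (see \cite{SvH}). It prevents a nonnegative conserved tensor from concentrating, and gives Theorem~\ref{thm:weyl}.

In Section~\ref{sec:modular} we attach such a tensor to each modular form $s$ of weight $k$. This rests on the fact that $|s|^{2/(k+2)}$ satisfies a curved version of Alesker's quaternionic plurisubharmonicity \cite{Ale}. A modular form is therefore controlled by its restriction to the covered part of $M$. Siegel's method, in the form used by Andreotti and Grauert \cite{AG} for pseudoconcave quotients, then bounds the dimension of the space of modular forms, and with it the Hilbert polynomial.

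The Hilbert polynomial contains only $n+1$ characteristic numbers. In Section~\ref{sec:positivity} we use the positivity theorem of \cite{DGLS} to show that they dominate all the others.

\subsection{AI use}
This article was written by a large language model. The proofs involve no computer calculation and have not been formalized.

\section{Curvature does not concentrate on sets of small volume}\label{sec:hodge}

This section proves Theorem~\ref{thm:weyl} in a form that also applies to modular forms. We first fix the curvature conventions, then introduce the conserved tensors, and finally prove the index inequality. Constants denoted by $C$ never depend on $M$.

\subsection{Curvature conventions}
Let $I_1,I_2,I_3=I_1I_2$ be a local quaternionic frame of $Q$, put $I_0=\operatorname{Id}$, and let $e_1,\dots,e_{4n}$ be a local orthonormal frame. We write $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ and $\Delta=\sum_i\nabla^2_{e_i,e_i}$. The standard decomposition of the curvature \cite[Theorem~3.1]{Sal} reads
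\begin{equation}\label{eq:R}
R(X,Y)Z=W(X,Y)Z-\sum_{a=0}^3\bigl(\langle I_aY,Z\rangle I_aX-\langle I_aX,Z\rangle I_aY\bigr)+2\sum_{a=1}^3\langle I_aX,Y\rangle I_aZ .
\end{equation}
Here $W$ is a Ricci-flat algebraic curvature tensor with values in $\mathfrak{sp}(n)$, and $W(I_aX,I_aY)=W(X,Y)$. The last sum is the $\mathfrak{sp}(1)$-part of $R$.

The $\mathfrak{sp}(n)$-part of $R$ is unchanged when both $X$ and $Y$ are multiplied by some $I_b$. Its sum over the pairs $(e_i,I_ae_i)$ therefore vanishes for $a=1,2,3$, since replacing $e_i$ by $I_be_i$ with $b\ne0,a$ reverses the sign of that sum. Let $A_a$ denote the action of $I_a\in\mathfrak{sp}(1)$ on a bundle associated with the holonomy group. On the sections of every such bundle we obtain
\begin{equation}\label{eq:trace}
\sum_i\nabla^2_{e_i,I_ae_i}=\frac12\sum_iR(e_i,I_ae_i)=4nA_a\qquad(a=1,2,3).
\end{equation}

\subsection{Conserved Hermitian tensors}
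A symmetric $2$-tensor $P$ is \emph{Hermitian} if $P(I_aX,I_aY)=P(X,Y)$ for all $a$. We call a smooth Hermitian tensor \emph{conserved} if
\[
\dv P=\tfrac14\,d\tr P .
\]
The metric $g$ is conserved. For a smooth function $f$ put
\[
P_f(X,Y):=\frac14\sum_{a=0}^3\nabla^2f(I_aX,I_aY)+2f\,g(X,Y),
\qquad\text{so that}\quad \tr P_f=\Delta f+8nf .
\]
We also put
\[
P_W(X,Y):=\sum_i\langle W(X,e_i),W(Y,e_i)\rangle,
\]
and we normalize $|W|^2=\tr P_W$.

\begin{lemma}\label{lem:conserved}
The tensors $P_f$ and $P_W$ are Hermitian and conserved, and $P_W\succeq0$.
\end{lemma}

\begin{proof}
Both tensors are Hermitian by construction and by the invariance of $W$, and $P_W$ is visibly nonnegative.

The tensor $\sum_aI_a\otimes I_a$ is parallel, so
\[
(\dv P_f)(X)=\frac14\sum_{a=0}^3\sum_i\langle\nabla^2_{e_i,I_ae_i}\nabla f,I_aX\rangle+2\,df(X).
\]
By Bochner's formula the sum over $i$ for $a=0$ is $X(\Delta f)-4(n+2)df(X)$. By \eqref{eq:trace} each of the other three sums is $4n\,df(X)$. Hence
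\[
\dv P_f=\tfrac14d\Delta f+2n\,df=\tfrac14d\tr P_f .
\]

For $P_W$ the assertion is the conservation law for the Yang--Mills stress tensor. Since $R-W$ is parallel and $g$ is Einstein, $W$ is divergence free and satisfies the second Bianchi identity. The first property gives
\[
(\dv P_W)(X)=\sum_{i,j}\langle W(e_j,e_i),(\nabla_{e_j}W)(X,e_i)\rangle .
\]
Pairing the Bianchi identity for $(e_j,X,e_i)$ with $W(e_j,e_i)$ and summing shows that twice this expression equals $\frac12X|W|^2$.
\end{proof}

For Hermitian tensors define
\[
\sigma(P,P'):=\tfrac14\tr P\,\tr P'-\langle P,P'\rangle,\qquad B(P,P'):=\int\sigma(P,P')\,d\mu .
\]
If $P^\circ$ is the trace-free part of $P$, then
\begin{equation}\label{eq:sigma}
\sigma(P,P)=\frac{n-1}{4n}(\tr P)^2-|P^\circ|^2 .
\end{equation}
The eigenvalues of a Hermitian tensor come in groups of four equal ones. If they are $\lambda_1,\dots,\lambda_n$, each repeated four times, then $\sigma(P,P)=8\sum_{i<j}\lambda_i\lambda_j$. Thus
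\begin{equation}\label{eq:pos}
P\succeq0\quad\Longrightarrow\quad\sigma(P,P)\ge0 .
\end{equation}

If $P$ is conserved, the tensor $N=\frac14(\tr P)g-P$ is Hermitian and divergence free, and $\tr N=(n-1)\tr P$. Since $\sigma(P,P_\varphi)=\langle N,\nabla^2\varphi\rangle+2\varphi\tr N$, integration by parts gives
\begin{equation}\label{eq:pairing}
B(P,P_\varphi)=2(n-1)\int\varphi\,\tr P\,d\mu\qquad\text{for all }\varphi\in C^\infty(M).
\end{equation}
The factor $n-1$ is the reason for the hypothesis $n\ge2$.

\subsection{The Hodge index inequality}

\begin{lemma}\label{lem:gap}
Suppose that $\Delta\varphi=-\lambda\varphi$ with $\lambda>0$ and $\varphi\neq0$. Then $\lambda\ge8n$. If $\lambda=8n$, then $P_\varphi=0$.
\end{lemma}

\begin{proof}
We have $\tr P_\varphi=(8n-\lambda)\varphi$. Computing $B(P_\varphi,P_\varphi)$ once from \eqref{eq:sigma} and once from \eqref{eq:pairing} gives
\[
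\int|P_\varphi^\circ|^2d\mu=\frac{n-1}{4n}\,\lambda(\lambda-8n)\int\varphi^2d\mu .
\]
Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:index-form}
If $P$ is conserved and $\int\tr P\,d\mu=0$, then $B(P,P)\le0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gap} and \eqref{eq:pairing}, the function $\tr P$ is orthogonal to the kernel of $\Delta+8n$. We can therefore solve $\Delta\psi+8n\psi=\tr P$, and then $\int\psi\,d\mu=0$. The tensor $P'=P-P_\psi$ is conserved and trace free. Hence $B(P',P_\psi)=0$ by \eqref{eq:pairing}, and $B(P',P')\le0$ by \eqref{eq:sigma}. Finally
\begin{equation}\label{eq:Bpsi}
B(P_\psi,P_\psi)=-2(n-1)\int\bigl(|d\psi|^2-8n\psi^2\bigr)d\mu ,
\end{equation}
which is nonpositive by Lemma~\ref{lem:gap}.
\end{proof}

\begin{theorem}\label{thm:hodge}
Let $P\succeq0$ be conserved, and put $m=\int\tr P\,d\mu$. Every Lipschitz function $\varphi$ satisfies
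\begin{equation}\label{eq:hodge}
\Bigl|\int\varphi\,\tr P\,d\mu-m\int\varphi\,d\mu\Bigr|\le m\Bigl(\frac1{8n}\int|d\varphi|^2d\mu\Bigr)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\varphi$ is smooth and has mean zero. Put $P_0=P-\frac m{4n}g$. Since $\sigma(P_0,g)=(n-1)\tr P_0$, we have $B(P_0,g)=0$. Together with \eqref{eq:pos} this gives
\[
0\le B(P,P)=B(P_0,P_0)+\frac{n-1}{4n}m^2 .
\]
The traces of $P_0$ and $P_\varphi$ both have mean zero. By Proposition~\ref{prop:index-form}, the Cauchy--Schwarz inequality applies to $-B$ on the span of these two tensors. Using \eqref{eq:pairing} and \eqref{eq:Bpsi}, we obtain
\[
4(n-1)^2\Bigl(\int\varphi\tr P\,d\mu\Bigr)^2\le\frac{n-1}{4n}m^2\cdot2(n-1)\int|d\varphi|^2d\mu ,
\]
which is \eqref{eq:hodge}.
\end{proof}

\subsection{Neighbourhoods of large sets}
To apply \eqref{eq:hodge} we need cutoff functions of small energy. They come from the spectral gap, by the argument of Gromov and Milman \cite{GM}. Put $S_0=S$.

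\begin{lemma}\label{lem:expand}
Let $S\subset M$ be measurable with $\mu(S)>0$, and put $t_r=\mu(M\setminus S_r)$. For every integer $r\ge0$,
\[
\frac{t_r}{1-t_r}\le(8n+1)^{-r}\frac{t_0}{1-t_0}.
\]
In particular, $\mu(S)\ge\frac12$ implies $t_1\le\frac1{18}$.
\end{lemma}

\begin{proof}
Let $\varphi_r=\min\{1,\max\{0,\dist(\cdot,S)-r\}\}$. This function vanishes on $S_r$ and equals one off $S_{r+1}$, so its variance is at least $t_{r+1}(1-t_r)$. Its energy is at most $t_r-t_{r+1}$. Lemma~\ref{lem:gap} gives
\[
8n\,t_{r+1}(1-t_r)\le t_r-t_{r+1},
\]
which is the same as $(8n+1)t_{r+1}(1-t_r)\le t_r(1-t_{r+1})$. Now iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
The inequality is Theorem~\ref{thm:hodge} for $P=P_W$. If $\mu(S)\geq\frac12$, apply it to the function $\varphi_1$ of the preceding proof, whose mean and energy are at most $\frac1{18}$. The proportion of $\int|W|^2$ lying outside $S_2$ is then at most $\frac1{18}+\frac1{\sqrt{288}}<\frac18$.
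\end{proof}

The next consequence is the one needed for modular forms. Its constant depends only on $n$.

\begin{proposition}\label{prop:doubling}
Let $f\ge0$ be smooth with $P_f\succeq0$, and let $\mu(S)\geq\frac12$. Then
\[
\int_Mf\,d\mu\le C\int_{S_2}f\,d\mu .
\]
\end{proposition}

\begin{proof}
We may assume that the closed set $K=M\setminus S_2$ is nonempty. Fix a smooth nonincreasing function $\chi$ which equals $1$ on $(-\infty,\frac13]$, vanishes on $[\frac23,\infty)$ and satisfies $|\chi'|\le4$. Put $\varphi=\chi(\dist(\cdot,K))$. Then $\varphi=1$ near $K$ and $\varphi=0$ on $S_1$. By Lemma~\ref{lem:expand},
\[
\int\varphi\,d\mu\le\frac1{18},\qquad\frac1{8n}\int|d\varphi|^2d\mu\le\frac1{18}.
\]
For $P=P_f$ we have $m=8n\int f\,d\mu$. Since $\frac1{18}+\frac1{\sqrt{18}}<\frac12$, Theorem~\ref{thm:hodge} gives
\begin{equation}\label{eq:upper}
\int\varphi\,(\Delta f+8nf)\,d\mu\le4n\int_Mf\,d\mu .
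\end{equation}

By Laplacian comparison, $\Delta\dist(\cdot,K)\le C$ in the sense of distributions where the distance exceeds $\frac14$. As $\chi'\le0$, it follows that $\Delta\varphi\ge-C\,\mathbf 1_{S_2}$ on $M$. The left side of \eqref{eq:upper} is therefore at least
\[
-C\int_{S_2}f\,d\mu+8n\int_Kf\,d\mu=8n\int_Mf\,d\mu-(C+8n)\int_{S_2}f\,d\mu .
\]
Comparing this with \eqref{eq:upper} proves the proposition.
\end{proof}

\section{Quaternionic modular forms and the Hilbert polynomial}\label{sec:modular}

We now bound a family of indices by $\cN(M)$. The first two subsections bound the dimension of the space of modular forms. The third shows that this space contains the kernel of a twisted Dirac operator.

\subsection{Modular forms are plurisubharmonic}
Write $T_\CC M=E\otimes H$ locally, where $E$ and $H$ are associated with the standard representations of $\Sp(n)$ and $\Sp(1)$. For even $k$ the bundle $\Sym^kH$ is globally defined. On it the operators $A_a$ are skew-Hermitian and $\sum_aA_a^2=-k(k+2)$. By \eqref{eq:R} its curvature is the parallel tensor
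\begin{equation}\label{eq:RH}
R(X,Y)=2\sum_{a=1}^3\langle I_aX,Y\rangle A_a .
\end{equation}

On one-forms with values in $\Sym^kH$ define
\[
(\cB\alpha)(X):=-\sum_{a=1}^3A_a\,\alpha(I_aX).
\]
This operator is self-adjoint. It is half the difference between the Casimir operator of $\mathfrak{sp}(1)$ on the tensor product and the sum of the Casimir operators of the factors. Hence its eigenvalue is $-k$ on $E\otimes\Sym^{k+1}H$ and $k+2$ on $E\otimes\Sym^{k-1}H$. For even $k\ge2$, the space of \emph{modular forms of weight $k$} is
\[
\cM_k:=\{s\in\Gamma(\Sym^kH):\cB\nabla s=-k\nabla s\}.
\]
The equation restricts to each quaternionic line in $TM$ separately, and the next lemma uses this.

\begin{lemma}\label{lem:psh}
Let $s\in\cM_k$. Then $\Delta s=-4n(k+2)s$, and for every $\varepsilon>0$ the function $f=(|s|^2+\varepsilon)^{1/(k+2)}$ satisfies $P_f\succeq0$.
\end{lemma}

\begin{proof}
Fix a unit vector $X$ and put $X_b=I_bX$ for $b=0,\dots,3$. Let $\ell$ be the span of these vectors and put $\Delta_\ell=\sum_b\nabla^2_{X_b,X_b}$. We write $|\cdot|_\ell$ for the norm of the restriction of a one-form to $\ell$.

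Differentiating the equation $k\nabla_Ys=\sum_aA_a\nabla_{I_aY}s$ and using \eqref{eq:RH}, we find
\[
k\Delta_\ell s=\sum_{a=1}^3A_a\sum_b\nabla^2_{X_b,I_aX_b}s=\frac12\sum_{a=1}^3A_a\sum_bR(X_b,I_aX_b)s=4\sum_{a=1}^3A_a^2s .
\]
Hence
\begin{equation}\label{eq:line}
\Delta_\ell s=-4(k+2)s .
\end{equation}
Summing over $n$ orthogonal quaternionic lines gives the first assertion.

Next we need a refined Kato inequality along $\ell$; compare \cite{CGH}. The operator $\cB$ acts on $\ell^*\otimes\Sym^kH$, and the orthogonal projection onto its $(-k)$-eigenspace is $\Pi=(k+2-\cB)/(2k+2)$. For a real unit covector $\xi\in\ell^*$ we have $\langle\cB(\xi\otimes s),\xi\otimes s\rangle=0$, because each $I_a$ is skew. Thus
\[
|\Pi(\xi\otimes s)|^2=\frac{k+2}{2k+2}|s|^2 .
\]
The restriction of $\nabla s$ to $\ell$ lies in the image of $\Pi$. Therefore $G=|s|^2+\varepsilon$ satisfies
\[
|dG|_\ell^2\le4\,\frac{k+2}{2k+2}\,|s|^2|\nabla s|_\ell^2,
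\qquad\text{and so}\qquad
\frac{k+1}{k+2}\,\frac{|dG|^2_\ell}{G}\le2|\nabla s|^2_\ell .
\]
By \eqref{eq:line} we have $\Delta_\ell G=2|\nabla s|_\ell^2-8(k+2)|s|^2$. Consequently
\[
\Delta_\ell f=\frac{f}{(k+2)G}\Bigl(\Delta_\ell G-\frac{k+1}{k+2}\,\frac{|dG|_\ell^2}{G}\Bigr)\ge-\frac{8f|s|^2}{G}\ge-8f .
\]
This says that $P_f(X,X)=\frac14\Delta_\ell f+2f\ge0$.
\end{proof}

Put $p=2/(k+2)$. Applying Proposition~\ref{prop:doubling} and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:doubling-s}
\int_M|s|^p\le C\int_{S_2}|s|^p\qquad\text{for all }s\in\cM_k\text{ and all $S$ with }\mu(S)\ge\tfrac12 .
\end{equation}

\subsection{The dimension of the space of modular forms}
We use the mean value inequality of Li and Schoen \cite{LiS}, in the following form. Suppose that $w\ge0$ is Lipschitz and that $\Delta w\ge-Aw$ weakly on $M$, with $A\ge0$. Then for $0<p\le2$ and $r\geq1$,
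\begin{equation}\label{eq:mean}
\sup_{B(x,r)}w^p\le\frac{C(n,A,p,r)}{\Vol B(x,r+1)}\int_{B(x,r+1)}w^p .
\end{equation}
The result of \cite{LiS} is the case $A=0$. The general case follows by applying it to $e^{\sqrt A\,t}w$ on $M\times\RR$ and using volume comparison. The constant depends on the geometry only through the lower bound for the Ricci curvature, so the inequality remains valid on collapsed balls.

\begin{lemma}\label{lem:gradient}
For $s\in\cM_k$, $p=2/(k+2)$ and $x\in M$,
\[
\sup_{B(x,5)}|\nabla s|^p\le\frac{C(n,k)}{\Vol B(x,8)}\int_{B(x,8)}|s|^p .
\]
\end{lemma}

\begin{proof}
The curvature \eqref{eq:RH} is parallel, so commuting derivatives gives
\[
(\Delta\nabla s)(X)=\nabla_X\Delta s+\nabla_{\Ric(X)}s+2\sum_iR(e_i,X)\nabla_{e_i}s .
\]
The Weyl curvature does not occur in this formula. By Lemma~\ref{lem:psh} we get $|\Delta\nabla s|\le C|\nabla s|$. Kato's inequality now shows that both $w=|s|$ and $w=|\nabla s|$ satisfy $\Delta w\ge-Cw$.

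Testing the equation $\Delta s=-4n(k+2)s$ against $s$ times the square of a Lipschitz cutoff gives
\[
\int_{B(x,6)}|\nabla s|^2\le C\int_{B(x,7)}|s|^2 .
\]
Applying \eqref{eq:mean} to $|\nabla s|$ with exponent $2$, and using volume comparison, we obtain
\[
\sup_{B(x,5)}|\nabla s|\le C\sup_{B(x,7)}|s| .
\]
It remains to apply \eqref{eq:mean} to $|s|$ with exponent $p$.
\end{proof}

\begin{proposition}\label{prop:dimension}
For even $k\ge2$ we have $\dim_\CC\cM_k\le C(n,k)\,\cN(M)$.
\end{proposition}

\begin{proof}
Let $S$ be a union of $\cN(M)$ unit balls with $\mu(S)\ge\frac12$. Choose a maximal $1$-separated subset $x_1,\dots,x_N$ of their centres. Then $N\le\cN(M)$, and the balls $B(x_j,4)$ cover $S_2$. By the Bishop--Gromov inequality, no point lies in more than $C(n)$ of the balls $B(x_j,8)$.

For $0<\delta<1$ choose a $\delta$-dense subset of each $B(x_j,4)$ with at most $C(n,\delta)$ points. Let $\Lambda$ be the union of these subsets. Suppose that $s\in\cM_k$ vanishes on $\Lambda$. Then $|s|\le\delta\sup_{B(x_j,5)}|\nabla s|$ on $B(x_j,4)$, and Lemma~\ref{lem:gradient} gives
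\[
\int_{B(x_j,4)}|s|^p\le C\delta^p\int_{B(x_j,8)}|s|^p .
\]
Summing over $j$ and using \eqref{eq:doubling-s}, we find
\[
\int_M|s|^p\le C\int_{S_2}|s|^p\le C'\delta^p\int_M|s|^p ,
\]
where $C'$ depends only on $n$ and $k$. Fix $\delta$ with $C'\delta^p<1$. Then $s=0$. Thus evaluation on $\Lambda$ is injective on $\cM_k$, and $\dim\cM_k\le(k+1)\,C(n,\delta)\,\cN(M)$.
\end{proof}

\subsection{The twisted Dirac operators}
The spin representation of $\Sp(n)\times\Sp(1)$ decomposes as
\[
\mathbf S=\bigoplus_{l=0}^n\Sym^lH\otimes\Lambda_0^{n-l}E ,
\]
where $\Lambda_0$ denotes the primitive part; see \cite[\S2]{SW}. For $q\equiv n\pmod2$ the bundle $\mathbf S\otimes\Sym^qH$ is globally defined. Let $D_q$ be its Dirac operator. By the index theorem,
\begin{equation}\label{eq:AS}
\ind D_q=\int_M\Ahat(TM)\ch(\Sym^qH).
\end{equation}
This number is the value $\chi(Z,L^{(q-n)/2})$ of Salamon's Hilbert polynomial \cite{Sal}.

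\begin{proposition}\label{prop:index}
If $q\ge2n$ and $q\equiv n\pmod 2$, then $|\ind D_q|\le\dim\cM_{n+q}$.
\end{proposition}

\begin{proof}
The bundle $\mathbf S\otimes\Sym^qH$ is the orthogonal sum of the parallel subbundles
\[
V_{j,l}=\Sym^jH\otimes\Lambda_0^{n-l}E,\qquad 0\le l\le n,\quad j=q-l,\,q-l+2,\,\dots,\,q+l .
\]
Let $A_a'$ and $A''_a$ be the actions of $I_a$ on $\mathbf S$ and on $\Sym^qH$, so that $A'_a=\frac14\sum_{i,i'}\langle I_ae_i,e_{i'}\rangle e_ie_{i'}$. By \eqref{eq:RH}, the Lichnerowicz formula reads
\[
D_q^2=\nabla^*\nabla-4n(n+2)+4\sum_{a=1}^3A'_aA''_a .
\]
Comparing Casimir operators, we see that $D_q^2$ preserves $V_{j,l}$ and acts on it as
\begin{equation}\label{eq:lich}
\nabla^*\nabla-4n(n+2)+2\bigl(l(l+2)+q(q+2)-j(j+2)\bigr).
\end{equation}

Define $\cB$ on one-forms with values in $V_{j,l}$ by the same formula as before. Its eigenvalues are $-j$ and $j+2$. For a section $s$ of $V_{j,l}$, integration by parts and \eqref{eq:trace} give
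\[
\int\langle\cB\nabla s,\nabla s\rangle=\sum_{a,i}\int\langle A_a\nabla^2_{e_i,I_ae_i}s,s\rangle=-4nj(j+2)\int|s|^2 .
\]
Since $j\ge q-n>0$, it follows that
\begin{equation}\label{eq:landau}
\int|\nabla s|^2\ge4n(j+2)\int|s|^2 ,
\end{equation}
with equality only if $\cB\nabla s=-j\nabla s$. By \eqref{eq:lich} and \eqref{eq:landau}, the operator $D_q^2$ on $V_{j,l}$ is bounded below by
\[
\beta(j,l)=4n(j-n)+2\bigl(l(l+2)+q(q+2)-j(j+2)\bigr).
\]
Direct substitution gives
\[
\beta(q+l,l)=4(n-l)(q-n),\qquad\beta(j-2,l)-\beta(j,l)=8(j-n).
\]
The second expression is positive whenever $j-2\ge q-l$, because $q\geq2n$. Thus $\beta(j,l)>0$ unless $l=n$ and $j=n+q$, in which case $\beta=0$. Every element of $\ker D_q$ is therefore a section of $V_{n+q,n}=\Sym^{n+q}H$ for which \eqref{eq:landau} is an equality. Hence $\ker D_q\subset\cM_{n+q}$.
\end{proof}

\section{Curvature positivity and the proof of the main theorem}\label{sec:positivity}

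Propositions~\ref{prop:dimension} and~\ref{prop:index} give
\begin{equation}\label{eq:index-bound}
|\ind D_q|\le C(n)\,\cN(M)\qquad\text{for }q=3n,\,3n+2,\,\dots,\,5n .
\end{equation}
We now show that these $n+1$ indices control all characteristic numbers. In \cite{DGLS} positivity serves to bound an index from below. Here it is used in the opposite direction: an upper bound for the integral of one positive form bounds every form that it dominates.

\subsection{The Weyl-curvature forms}
We recall the construction of \cite[\S3.1]{DGLS}. Let $\pm h$ and $\pm x_1,\dots,\pm x_n$ be the formal Chern roots of $H$ and $E$, and put $u=h^2=p_1(Q)/4$. The class $u$ is represented by a positive multiple of the Kraines form $\Omega=\sum_{a=1}^3\langle I_a\cdot,\cdot\rangle^2$, and $\Omega^n=(2n+1)!\vol_g$. We use the letter $u$ for this representative as well.

Let $r=2n+2$. Regard $W$ as a two-form with values in $\End(E\oplus H)$, acting by zero on $H$, and put
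\[
X=\frac{\sqrt{-1}}{2\pi}W,\qquad Y=-X^2,\qquad z_j=\tr(Y^j).
\]
By \cite[Lemma~3.1]{DGLS}, $W$ is the curvature of a connection on $E\oplus H$. Hence $z_j$ is a closed form, and it represents the class
\begin{equation}\label{eq:zj}
2(-1)^j\Bigl(u^j+\sum_{a=1}^nx_a^{2j}\Bigr).
\end{equation}
That lemma is stated for positive scalar curvature. Its connection is $\nabla^0+\sqrt a\,\Phi$, where $\nabla^0$ is induced by the Levi-Civita connection, $\Phi$ is a parallel one-form and $a$ is a positive multiple of the scalar curvature. The computation of the curvature uses only $(\sqrt a)^2=a$. In our case we take $\sqrt a$ imaginary. The connection is then not unitary, but its curvature is still $W$ and Chern--Weil theory still applies.

Give $u$ weight one and $z_j$ weight $j$. For a partition $\lambda$ of $k$ put $z_\lambda=\prod_iz_{\lambda_i}$. By \eqref{eq:zj}, every characteristic number is a universal linear combination of the integrals
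\begin{equation}\label{eq:monomials}
\int_Mz_\lambda\,u^{n-k},\qquad0\le k\le n,\quad\lambda\vdash k .
\end{equation}

We need the following result. Its proof is pointwise and uses only that $X$ lies in $\mathfrak{sp}(n)\otimes_\RR\Herm(E\oplus H)$, so it holds for either sign of the scalar curvature.

\begin{proposition}[{\cite[Proposition~4.1]{DGLS}}]\label{prop:PSD}
For every positive-semidefinite Hermitian $r\times r$ matrix $A$ and every $1\le k\le n$,
\[
\bigl(\tr(AY)\bigr)^k\wedge\Omega^{n-k}\ge0
\]
at each point of $M$, in any unitary frame of $E\oplus H$.
\end{proposition}

\subsection{The \texorpdfstring{$\Ahat$}{A-hat}-forms dominate all monomials}
Put $\epsilon_m=(2\pi m)^{-2}$, and define polynomials $F_k$ of weight $k$ in the $z_j$ by
\[
\sum_{k\ge0}F_kt^k=\prod_{m\ge1}\det(1-\epsilon_mtY)^{-1}.
\]
Euler's product for $\sinh$ and \eqref{eq:zj} show that
\begin{equation}\label{eq:Ahat}
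\Ahat(TM)\equiv\sum_{k\geq0}F_k\pmod u
\end{equation}
as universal power series in $u,z_1,z_2,\dots$.

As in \cite[\S6]{DGLS}, the $F_k$ are Gaussian averages. Let $v_1,v_2,\dots$ be independent standard complex Gaussian vectors in $\CC^r$. The random positive-semidefinite matrix $\mathsf A=\sum_m\epsilon_mv_mv_m^*$ has finite moments of all orders. For a small Hermitian matrix $Y_0$ we have $\EE\,e^{v_1^*Y_0v_1}=\det(1-Y_0)^{-1}$, and therefore
\begin{equation}\label{eq:gauss}
\EE\bigl(\tr(\mathsf AY)\bigr)^k=k!\,F_k .
\end{equation}
This is a polynomial identity in the entries of $Y$, so it remains valid for our matrix of commuting four-forms.

\begin{lemma}\label{lem:dominate}
For $1\le k\le n$ and $\lambda\vdash k$, at every point of $M$,
\[
\bigl|z_\lambda\wedge\Omega^{n-k}\bigr|\le C(n)\,F_k\wedge\Omega^{n-k}.
\]
\end{lemma}

\begin{proof}
Consider the finite-dimensional space of real homogeneous polynomials $\phi$ of degree $k$ on $\Herm(\CC^r)$. We claim that $\|\phi\|=\EE|\phi(\mathsf A)|$ is a norm on this space. Fix $v_m$ for $m>r$. As $v_1,\dots,v_r$ vary, $\mathsf A$ ranges over a translate of the positive-semidefinite cone, which has nonempty interior. For $\phi\ne0$, the function $\phi(\mathsf A)$ is thus a nonzero polynomial in $v_1,\dots,v_r$ and their conjugates, and it is nonzero almost surely. This proves the claim.

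Powers of linear forms span the homogeneous polynomials of each degree. Hence there are finitely many real numbers $c_i$ and Hermitian matrices $A_i$, depending only on $r$ and $\lambda$, such that
\[
z_\lambda=\sum_ic_i\bigl(\tr(A_iY)\bigr)^k
\]
identically in $Y$. At a point of $M$ choose a unitary frame, and define $\phi$ by
\[
\phi(A)\vol_g=\bigl(\tr(AY)\bigr)^k\wedge\Omega^{n-k}.
\]
Proposition~\ref{prop:PSD} gives $\phi(\mathsf A)\ge0$. By \eqref{eq:gauss} it follows that $\|\phi\|\vol_g=k!\,F_k\wedge\Omega^{n-k}$. Finally, the linear functional $\phi\mapsto\sum_ic_i\phi(A_i)$ is bounded by a multiple of the norm, with a constant depending only on $r$ and $\lambda$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_k$ be the component of weight $k$ of the power series $\Ahat(TM)\,h/\sinh h$. Since $\ch(\Sym^qH)=\sinh((q+1)h)/\sinh h$, formula \eqref{eq:AS} becomes
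\[
\ind D_q=\sum_{k=0}^n\frac{(q+1)^{2(n-k)+1}}{(2(n-k)+1)!}\int_MG_k\,u^{n-k}.
\]
For the $n+1$ values of $q$ in \eqref{eq:index-bound} this is an invertible system of Vandermonde type. Hence
\begin{equation}\label{eq:Gk}
\Bigl|\int_MG_k\,u^{n-k}\Bigr|\le C\,\cN(M)\qquad(0\le k\le n).
\end{equation}

We prove by induction on $k$ that the integrals \eqref{eq:monomials} are at most $C\cN(M)$ in absolute value. The case $k=0$ is \eqref{eq:Gk}, because $G_0=1$. Let $k\ge1$. By \eqref{eq:Ahat}, the difference $G_k-F_k$ is divisible by $u$. Thus $\int_M(G_k-F_k)u^{n-k}$ is a universal combination of integrals \eqref{eq:monomials} belonging to partitions of numbers less than $k$. The induction hypothesis and \eqref{eq:Gk} give
\[
\int_MF_k\,u^{n-k}\le C\,\cN(M).
\]
Since $u$ is a positive multiple of $\Omega$, Lemma~\ref{lem:dominate} gives the same bound for $\bigl|\int_Mz_\lambda u^{n-k}\bigr|$ for every $\lambda\vdash k$. This completes the induction. The integrals \eqref{eq:monomials} span the characteristic numbers, so the theorem follows.
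\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), choose a maximal $1$-separated subset of the given set. The unit balls about its points cover that set. The concentric balls of radius $\frac12$ are disjoint, and each has volume at least $v/C$. Hence $\cN(M)\le C\Vol(M)/v$.

If $\pi_1(M)$ is residually finite, there is a finite covering of $M$ without essential loops of length at most $2$. Its unit balls have the same volumes as those of the universal covering. We apply the case just proved to this covering and divide by its degree.

For (2), apply Lemma~\ref{lem:expand} to $S=B(x,1)$. Let $\rho\geq0$ be the least integer with $(8n+1)^\rho\ge\Vol(M)/v$. Then $B(x,\rho+1)$ contains at least half of the volume. By the Bishop--Gromov inequality this ball is covered by at most $Ce^{C\rho}$ unit balls. Hence $\cN(M)\le C(\Vol(M)/v)^\gamma$ for some $\gamma=\gamma(n)$.

For (3), each characteristic number is rational with a denominator independent of $M$, so by (2) it takes finitely many values. The Euler class is $\pm\prod_a(h^2-x_a^2)$ and is therefore covered by the theorem. The Pontryagin numbers determine the oriented cobordism class up to finitely many possibilities, and the Hilbert polynomial is determined by the numbers \eqref{eq:AS}.

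Finally, for $\theta\in\mathfrak{sp}(n)\subset\Lambda^2T^*M$ the form $-\theta^2\wedge\Omega^{n-1}$ is a fixed positive multiple of $|\theta|^2\vol_g$. Hence $\int_M|W|^2$ is a fixed positive multiple of the characteristic number $\int_Mz_1u^{n-1}$, and it is bounded by (2). By \eqref{eq:R}, this bounds $\int_M|R|^2$.
\end{proof}

\begin{remark}
The volume is a fixed multiple of the characteristic number $\int_Mu^n$. Theorem~\ref{thm:main} therefore shows that the estimate $\cN(M)\le C(n)\Vol(M)$, if true, would give Hirzebruch proportionality up to constants for every closed quaternionic K\"ahler manifold of negative scalar curvature. Lemma~\ref{lem:expand} alone does not give this estimate, since a spectral gap is compatible with all unit balls having small volume.
\end{remark}

\end{document}
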